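\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Q}{{\mathbf Q}}
\newcommand{\Z}{{\mathbf Z}}
\newcommand{\F}{{\mathbf F}}
\newcommand{\T}{{\mathbf T}}
\newcommand{\m}{{\mathfrak m}}
\newcommand{\leg}[2]{\left(\frac{#1}{#2}\right)}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\tr}{tr}
\numberwithin{equation}{section}

\title[Modular Degrees with Prescribed $2$-Part]
{Semistable Elliptic Curves Whose Modular Degree Has Prescribed $2$-Part}
\author{Claude}
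\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $k$ be a positive integer. We prove unconditionally that infinitely
many semistable elliptic curves over $\Q$ have modular degree exactly
divisible by $2^k$. Stein and Watkins conjectured that infinitely many
elliptic curves have odd modular degree. That conjecture remains open, but
we obtain it up to a single factor of $2$: infinitely many elliptic curves
of conductor $pq$ are quotients of odd degree of $X_0(pq)/w_p$. For $k=1$
we determine the modular degree modulo $4$ in a two-parameter analogue of
the Neumann--Setzer family. For $k\ge2$ we prove an exact level-raising
formula and combine it with the theorem of Heath-Brown and Moroz on prime
values of binary cubic forms.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}
Let $E$ be an elliptic curve over $\Q$ of conductor $N$, with an optimal
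parametrization $\pi:X_0(N)\to E$, and let $m_E=\deg\pi$ be its modular
degree. Stein and Watkins \cite{SW} showed that the optimal Neumann--Setzer
curve of prime conductor $u^2+64$, where $u\equiv3\pmod4$, has odd modular
degree exactly when $u\equiv3\pmod8$. They conjectured that $m_E$ is odd
for infinitely many $E$ \cite[Conj.~4.2]{SW}, and they also asked about the
exact power of $2$ in $m_E$. Their theorem is not known to apply to
infinitely many curves, since $u^2+64$ is not known to be prime infinitely
often.

Later work has mostly given lower bounds for $\ord_2(m_E)$. Calegari and
Emerton \cite{CE} and Yazdani \cite{Yaz} found strong necessary conditions
for $m_E$ to be odd. Further divisibilities have come from the study of
Watkins's conjecture \cite{Wat} that $2^{\operatorname{rank}E(\Q)}$ divides
$m_E$; see for example \cite{DK,KS}. The exact valuation can be followed
through the quadratic twists of one curve \cite{Del,Wat}, but these all
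have the same $j$-invariant. We know of no earlier result that bounds
$\ord_2(m_E)$ by a constant for infinitely many $j$-invariants. We prove
that every positive value occurs infinitely often.

\begin{theorem}\label{thm:main}
For every integer $k\ge1$ there are infinitely many semistable optimal
elliptic curves $E$ over $\Q$, with distinct $j$-invariants, such that
$$\ord_2(m_E)=k.$$
They may be taken to have two bad primes if $k\le2$, and three if $k\ge3$.
\end{theorem}

In Section~\ref{sec:one} we treat $k=1$. We study curves of conductor $pq$
with $p=64q-u^2$, and give a criterion for $m_E/2$ to be odd. Because two
primes vary, the circle method supplies infinitely many examples. The
proof of the criterion adapts arguments of Mazur \cite{Maz} and of Mestre
and Oesterl\'e \cite{MO} at prime level (see also \cite{Eme}) to the
quotient $X_0(pq)/w_p$. In place of Mazur's description of the subgroups
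of multiplicative type we use the unbounded denominators theorem
\cite{CDT}. This way of using that theorem comes from Chi, Liu and Nie
\cite{CLN}, who credit it to H.~Yin and use it to prove the conjecture of
Stevens that is the other subject of \cite{SW}.

In Section~\ref{sec:higher} we treat $k\ge2$, using curves that share a
fixed irreducible mod~$2$ representation. We show that a localized
supersingular module is free of rank one over the group ring of the
Atkin--Lehner group, which determines $\ord_2(m_E)$ exactly.
Section~\ref{sec:conj} discusses the case $k=0$, which we do not settle.

\subsection{Notation}
We write $v=\ord_2$, and $\omega(N)$ for the number of primes dividing $N$.
For $N$ squarefree and $d\mid N$, the Atkin--Lehner involution is $w_d$.
The coefficients of the newform of $E$ are $a_n(E)$.

If an abelian variety $A$ is semistable at $\ell$, then $\Phi_\ell(A)$
denotes the $2$-primary part of its geometric component group. We use the
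description of this group by the monodromy pairing, and the resulting
functorial perfect pairing between $\Phi_\ell(A)$ and $\Phi_\ell(A^\vee)$
\cite[\S11]{Gro}. If $E$ has multiplicative reduction at $\ell$, then
$c_\ell(E)$ is the $\ell$-adic valuation of its minimal discriminant. Thus
$\Phi_\ell(E)$ is cyclic of order $2^{v(c_\ell(E))}$, and this order is
unchanged by isogenies of odd degree.

\section{Determination of the Modular Degree Modulo $4$}\label{sec:one}
Let $u$ be an integer and let $p$ and $q>3$ be primes such that
\begin{equation}\label{eqn:hyp}
p=64q-u^2,\quad u\equiv1\!\!\pmod4,\quad q\equiv3\!\!\pmod4,\quad
\leg uq=1 .
\end{equation}
Then $p\ne q$, $p\equiv7\pmod8$, and $-p$ is a square modulo $q$. Let $E$
be the optimal curve in the isogeny class of
$$A:\quad y^2+xy=x^3+\frac{u-1}4x^2+qx .$$

\begin{theorem}\label{thm:one}
The curve $E$ has conductor $pq$ and even modular degree. We have
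$m_E\equiv2\pmod4$ if and only if $u\equiv5\pmod8$.
\end{theorem}

The proof takes five lemmas. Put $X=X_0(pq)$ and $Y=X/w_p$, and let $J$ be
the Jacobian of $Y$. The curve $Y$ has two cusps, $\infty$ and $0$.
Expansions at $\infty$ are written in $t=e^{2\pi iz}$, and $f$ is the
newform of $E$. Choose integers $a,b$ with $pa^2+1=qb$. The matrices
\begin{equation}\label{eqn:W}
W_\pm=\begin{pmatrix}\pm pa&-b\\ pq&\mp pa\end{pmatrix}
\end{equation}
have determinant $p$ and trace $0$, and both represent $w_p$. In
particular $w_p$ has a noncuspidal fixed point on $X$.

\begin{lemma}\label{lem:basic}
The conductor of $E$ is $pq$, and $\pi$ factors through a map
$\varphi:Y\to E$ of degree $m_E/2$. The curve $E$ has a rational point $P$
of order $2$, and $\#\Phi_q(E)\le2$.
\end{lemma}
\begin{proof}
The equation of $A$ has $\Delta=-pq^2$ and $c_4=u^2-48q=16q-p$, so the
conductor is $pq$. Completing the square gives
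$y^2=x(x^2+\frac u4x+q)$, whose right side is $x(x+u/8)^2$ modulo $p$.
Hence $a_p(E)=\leg{-2u}p$. Since $u\equiv1\pmod 4$, quadratic reciprocity
gives $\leg up=\leg p{|u|}=\leg q{|u|}=\leg uq=1$. Thus $a_p(E)=-1$, and
$w_p$ fixes $f(z)\,dz$. So $\pi\circ w_p-\pi$ is constant, and it vanishes
at a fixed point of $w_p$.

The discriminants of $A$ and $A'=A/\langle(0,0)\rangle$ are $-p$ and $q$
modulo squares, so each of these curves has exactly one rational point of
order $2$. Therefore $E$ is related to $A$ or to $A'$ by an isogeny of odd
degree. Since $c_q(A)=2$ and $c_q(A')$ is odd, the last assertions follow.
\end{proof}

Let $n=(q-1)(p+1)/8$, so that $v(n)=v(p+1)-2\ge1$, and put
$$g(z)=\left(\frac{\eta(qz)\eta(pqz)}{\eta(z)\eta(pz)}\right)^{3}.$$

\begin{lemma}\label{lem:eta}
The function $g$ lies in $\Q(Y)$ and has divisor $n(\infty)-n(0)$ on $Y$.
Moreover $dg/g\equiv f\,dt/t\pmod2$.
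\end{lemma}
\begin{proof}
By Ligozat's criterion \cite{Lig}, $g\in\Q(X)$. It has order $n$ at
$\infty$ and $w_p\infty$, order $-n$ at the other two cusps, and no other
zeros or poles. Hence $(g\circ w_p)/g$ is constant, and evaluation at a
fixed point shows that the constant is $1$. This proves the first
assertion.

The series $t\,g^{-1}dg/dt$ has even constant term $n$. Its other
coefficients are those of the Dirichlet series
$3\zeta(s)\zeta(s-1)(1+p^{1-s})(1-q^{1-s})$. We compare Euler factors with
$L(E,s)$ modulo $2$. They agree at odd primes $r\nmid pq$ because
$\#E(\F_r)$ is even. They agree at $2$ because $A$ is ordinary there, and at
$p$ and $q$ because $a_p(E)$ and $a_q(E)$ are odd.
\end{proof}

It follows that $C=\frac n2\bigl((\infty)-(0)\bigr)$ is an element of
$J(\Q)[2]$.

\begin{lemma}\label{lem:phi}
The group $\Phi_q(J)$ is cyclic of order $2^{v(n)}$, generated by the image
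of $(\infty)-(0)$. In particular $C$ has nonzero image in $\Phi_q(J)$.
\end{lemma}
\begin{proof}
In the model of \cite{DR}, the geometric fiber of $X$ at $q$ consists of
two copies of $X_0(p)$, one containing $\infty$ and the other $0$. They
cross at the supersingular points $x$, with thickness $e_x=\#\Aut(x)/2$.
Since $q>3$ and $p\equiv3\pmod4$, each $e_x$ is $1$ or $3$.

The involution $w_p$ preserves both components. It fixes no supersingular
point: such a point would have an endomorphism with square $-p$, whereas $q$
splits in $\Q(\sqrt{-p})$. The quotient is therefore a semistable model of
$Y$. Its dual graph has two vertices, joined by one edge of length $e_x$
for each orbit $\{x,w_px\}$. If $\Sigma$ is the set of edges, the mass
formula gives
$$\sum_{x\in\Sigma}\frac1{e_x}=\frac{(q-1)(p+1)}{24}=\frac n3 .$$

Let $H\subset\Z_2^\Sigma$ consist of the vectors with sum zero. Then
$\Phi_q(J)$ is the cokernel of the map
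$$H\longrightarrow\Hom(H,\Z_2)=\Z_2^\Sigma/\Z_2(1,\dots,1),\qquad
(h_x)\longmapsto(e_xh_x).$$
As the $e_x$ are units, $(b_x)\mapsto\sum b_x/e_x$ identifies this cokernel
with $\Z_2/n\Z_2$. The class of $(\infty)-(0)$ is given by pairing with a
path between the two vertices, for instance a single edge. So it
corresponds to $\pm1$.
\end{proof}

We next use the theorem of Calegari, Dimitrov and Tang
\cite[Thm.~1.0.1]{CDT}, in the following form. Suppose a holomorphic
function on the upper half plane is invariant under a subgroup of finite
index in $\mathrm{SL}_2(\Z)$, is meromorphic at the cusps, and has expansion
in $\Z((t))\otimes\Q$. Then it is invariant under a congruence subgroup.

\begin{lemma}\label{lem:inject}
Let $Q\in J(\Q)[2]$. If the pullback of $Q$ to $J_0(pq)$ reduces to zero
modulo $2$, then $Q=0$.
\end{lemma}
\begin{proof}
Represent $Q$ by a rational divisor that is effective away from $\infty$,
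and let $G\in\Q(Y)$ have twice this divisor. Scale $G$ so that its
expansion has leading coefficient $1$. Then $G$ has a holomorphic square
root $s$ on the upper half plane, with expansion in $\Q((t))$. The group
generated by $\Gamma_0(pq)$ and $W_+$ acts on $s$ through a character
$\chi$ with values $\pm1$. Since $G$ is locally a square on $Y$, the
character $\chi$ is trivial on elliptic and parabolic elements. We must
show that $\chi=1$.

We claim that, for every prime $r$, the series $G$ is a constant times a
square in the fraction field of $\Z_r[[t]]$. Suppose $r$ is odd, and let
$R=\Z_r[[t]][1/r]$. The Tate curve gives a map $\Spec R\to X$, and $R$ is a
principal ideal domain. So $G$ is a unit of $R$ times a square. A unit of
$R$ is a constant times an element of $1+t\Z_r[[t]]$, and such an element is
a square.

Suppose $r=2$. We may assume that the pullback of $Q$ is nonzero. The
closure in $J_0(pq)_{\Z_2}$ of the group it generates is a connected finite
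flat group scheme of order $2$, hence is $\mu_2$. The isogeny dual to the
quotient by this subgroup is \'etale. Pull it back by the Abel--Jacobi map
based at $\infty$. We obtain a finite \'etale double cover of $X_{\Z_2}$
that splits along $\infty$, and so splits over $\Z_2[[t]]$. Its generic
fiber is obtained by adjoining a square root of a constant multiple of $G$.
This proves the claim.

Comparing leading coefficients shows that each of these constants is a
square in $\Q_r$. Since $G$ is modular for $\Gamma_0(pq)$ and has poles
only at cusps, $(ct^j)^2G\in\Z[[t]]$ for some positive integers $c,j$. The
rings $\Z_r[[t]]$ are normal, so $ct^js\in\Z[[t]]$. By \cite{CDT}, the
kernel of $\chi$ on $\Gamma_0(pq)$ is a congruence subgroup. It contains
$-1$ and all parabolic elements of $\Gamma_0(pq)$. By Wohlfahrt's theorem
\cite{Woh} it contains $\Gamma(pq)$, and hence $\Gamma_1(pq)$. Thus on
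$\Gamma_0(pq)$ the character $\chi$ is an even Dirichlet character of the
lower right entry. It is either trivial or $\leg{\cdot}{pq}$.

The matrices \eqref{eqn:W} are elliptic, so $\chi(W_\pm)=1$. The element
$-p^{-1}W_+W_-$ of $\Gamma_0(pq)$ has lower right entry $2pa^2+1$, which is
$1$ modulo $p$ and $-1$ modulo $q$. Its Jacobi symbol modulo $pq$ is $-1$.
This rules out the second possibility, so $\chi=1$.
\end{proof}

\begin{lemma}\label{lem:cuspidal}
The map $\varphi^*:E\to J$ sends $P$ to $C$.
\end{lemma}
\begin{proof}
For a smooth projective curve $Z$ over $\F_2$ there is an injective
homomorphism $\delta:\Pic(Z)[2]\to H^0(Z,\Omega^1)$, compatible with
pullback. It sends the class of $\frac12\operatorname{div}(h)$ to $dh/h$
\cite[\S11]{Ser}. We apply it to elements of $J(\Q)[2]$ after pulling them
back to $X$ and reducing modulo $2$.

By Lemma~\ref{lem:eta}, $\delta(C)=f\,dt/t$. The map $\pi$ extends over
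$\Z_2$, and it pulls a N\'eron differential back to a $2$-integral multiple
of $f\,dt/t$. So $\delta(\varphi^*P)$ is $0$ or $f\,dt/t$. By
Lemma~\ref{lem:inject}, $\varphi^*P$ is $0$ or $C$. It is not $0$, because
$\pi^*$ is injective by optimality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:one}]
The composite
$$\Phi_q(E)\xrightarrow{\ \varphi^*\ }\Phi_q(J)
\xrightarrow{\ \varphi_*\ }\Phi_q(E)$$
is multiplication by $m_E/2$. By Lemmas~\ref{lem:phi}
and~\ref{lem:cuspidal} the first map is nonzero. By Lemma~\ref{lem:basic},
$\Phi_q(E)$ therefore has order $2$ and the first map is injective. The
second map is its dual, so it is surjective. As $\Phi_q(J)$ is cyclic, the
composite is nonzero exactly when $\Phi_q(J)$ has order $2$. Thus $m_E/2$ is
odd exactly when $v(p+1)=3$. Since $p+1\equiv1-u^2\pmod{64}$, this means
$u\equiv5\pmod8$.
\end{proof}

\begin{remark}
The proof shows that $\varphi_*$ is nonzero on $(\infty)-(0)$. Hence
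$L(E,1)\ne0$ for every curve in Theorem~\ref{thm:one}.
\end{remark}

It remains to find primes. The argument is the usual one for Goldbach's
problem along the values of a polynomial; compare \cite{BKW}.

\begin{proposition}\label{prop:count}
For large $Z$, there are $\gg Z^{5/8}/(\log Z)^2$ integers $pq\le Z$ that
are conductors of optimal curves with $m_E\equiv2\pmod4$.
\end{proposition}
\begin{proof}
Suppose that $p$ and $q$ are primes with
\begin{equation}\label{eqn:goldbach}
64q-p=9w^4,\qquad q\equiv7\!\!\pmod{12},\qquad w\text{ odd}.
\end{equation}
Then $q\nmid w$, since otherwise $p=q$ and $7q=w^4$. So $u=-3w^2$ satisfies
\eqref{eqn:hyp} and $u\equiv5\pmod8$. It suffices to show that
\eqref{eqn:goldbach} has $\gg x^{5/4}/L^2$ solutions with $q\le x$, where
$L=\log x$.

Write $e(\alpha)=e^{2\pi i\alpha}$, and put
\begin{gather*}
S_1=\sum_{\substack{q\le x\\ q\equiv7\,(12)}}(\log q)\,e(64q\alpha),\qquad
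S_2=\sum_{p\le64x}(\log p)\,e(-p\alpha),\\
S_3=\sum_{\substack{1\le w\le x^{1/4}\\ w\text{ odd}}}e(-9w^4\alpha).
\end{gather*}
Let $\mathfrak M$ be the set of $\alpha\in\mathbf R/\Z$ within $L^B/x$ of a
fraction with denominator at most $L^B$, where $B$ is a large constant.
Outside $\mathfrak M$, Weyl's inequality in the form \cite[Prop.~4.3]{GT}
gives $S_3\ll x^{1/4}L^{-2}$. By Cauchy--Schwarz and Parseval,
$\int_0^1|S_1S_2|\,d\alpha\ll xL$. So the complement of $\mathfrak M$
contributes $O(x^{5/4}/L)$ to $\int_0^1S_1S_2S_3\,d\alpha$.

On $\mathfrak M$ we apply the Siegel--Walfisz theorem as in the binary
Goldbach problem \cite[\S3.2]{Vau}. Uniformly for the values $h=9w^4$ in
$S_3$, it gives
$$\int_{\mathfrak M}S_1S_2\,e(-h\alpha)\,d\alpha
=\mathfrak S(h)\Bigl(x-\frac h{64}\Bigr)+O\bigl(2^{\omega(h)}xL^{-2}\bigr),$$
where, with $r$ running over primes,
$$\mathfrak S(h)=\frac34\prod_{r\ge5,\ r\mid h}\frac r{r-1}
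\prod_{r\ge5,\ r\nmid h}\Bigl(1-\frac1{(r-1)^2}\Bigr)\gg1 .$$
The error term includes the tail of the singular series, which is
$O(2^{\omega(h)}L^{-B/2})$. Now $h\le9x$ and
$\sum_w2^{\omega(h)}\ll x^{1/4}L$. Summing over $w$ gives
$\int_0^1S_1S_2S_3\,d\alpha\gg x^{5/4}$. Each solution has weight
$O(L^2)$, and the result follows.
\end{proof}

\section{Every Higher Valuation Occurs Infinitely Often}\label{sec:higher}
Let $E_0$, its conductor $N$ and minimal discriminant $\Delta_0$, and the
integers $D$ and $\ell$ be given by one row of Table~\ref{tab:base}.

\begin{table}[ht]
\caption{The three initial curves}\label{tab:base}
\begin{tabular}{|l|c|c|c|c|}\hline
$E_0$&$N$&$\Delta_0$&$D$&$\ell$\\\hline
$y^2+y=x^3-x^2$&$11$&$-11$&$11$&$11$\\
$y^2+y=x^3+x^2-x$&$35$&$-35$&$35$&$7$\\
$y^2+y=x^3+2x$&$77$&$-7^2\cdot11$&$11$&$7$\\\hline
\end{tabular}
\end{table}

Let $\rho$ be the Galois representation on $E_0[2]$. Each curve is
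supersingular at $2$, and $\rho$ is irreducible on a decomposition group at
$2$. The splitting field of $\rho$ has group $S_3$ and quadratic subfield
$K=\Q(\sqrt{-D})$. The first and third rows have the same $\rho$, because
if $\theta$ is a root of $x^3-x^2+\frac14$ then $1-3\theta+\theta^{-1}$ is a
root of $x^3+2x+\frac14$.

Call a prime $p\nmid6N$ \emph{suitable} if
$$p\equiv3\!\!\pmod4,\qquad p\text{ is inert in }K,\qquad
a_p(E_0)\equiv2\!\!\pmod4 .$$
For example $7$ is suitable for the first row, where $a_7(E_0)=-2$.

\begin{theorem}\label{thm:higher}
Let $p$ be suitable, and let $E$ be an optimal curve of conductor $Np$ with
$E[2]\cong E_0[2]$. Then
$$v(m_E)=\omega(Np)+v(c_\ell(E)).$$
\end{theorem}

We use the description of character groups in \cite[\S3]{Rib}. Let $N'$ be
$N$ or $Np$. Let $S$ be the set of isomorphism classes of pairs $(A,H)$,
where $A$ is a supersingular elliptic curve over $\overline{\F}_\ell$ and
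$H$ is the sum of the kernel of Frobenius and a cyclic subgroup of order
$N'/\ell$. The group $W_{N'}=\{w_d:d\mid N'\}$ acts on $S$ by
$$w_d(A,H)=\bigl(A/H[d],\,(A[d]+H)/H[d]\bigr).$$
Give $\Z[S]$ the diagonal pairing with $\pair xx=\#\Aut(x)/2$. The $w_d$
and the $T_r$ with $r\nmid N'$ are self-adjoint and commute.

The degree zero part $\mathcal X$ of $\Z[S]$ is the character group of the
torus of $J_0(N')$ at $\ell$, with its monodromy pairing. It is a module
over the full Hecke algebra $\T$ of level $N'$, and rationally it realizes
the $\ell$-new cusp forms. The action of each $w_d$ agrees with the
classical one up to a sign depending only on $d$ and $\ell$.

Let $M_{N'}$ be the direct summand of $\Z_2[S]$ on which $T_r-a_r(E_0)$ is
topologically nilpotent for all primes $r\nmid2Np$. Some such $a_r(E_0)$ is
odd, while $T_r$ multiplies degrees by $r+1$. Hence
$M_{N'}\subset\mathcal X\otimes\Z_2$. The eigenforms that occur in $M_{N'}$
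are the $\ell$-new ones with residual representation $\rho$.

\begin{lemma}\label{lem:cyclic}
The pairing on $M_{N'}$ is perfect. Also $M_{N'}$ is a cyclic module over
the completion of $\T$ at a single maximal ideal $\m$.
\end{lemma}
\begin{proof}
The component group $\Hom(\mathcal X,\Z)/\mathcal X$ is killed by
$T_r-r-1$ for $r\nmid N'$ \cite[Thm.~3.12]{Rib}. This gives perfectness.

Consider an eigenform for $\T$ with residual representation $\rho$. Its
$T_r$-eigenvalues for $r\nmid2N'$ are determined residually by $\rho$. Its
$T_2$-eigenvalue is a nonunit, because $\rho$ is irreducible at $2$. Let
$r\mid N'$. If the form is $r$-new, its $U_r$-eigenvalue is $\pm1$.
Otherwise $r\nmid D$, so $r$ is inert in $K$, and the $U_r$-eigenvalue
reduces to an eigenvalue of the involution $\rho(\mathrm{Frob}_r)$, that is,
to $1$. So only one maximal ideal $\m$ occurs, and its residue field is
$\F_2$.

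At odd level, multiplicity one holds for an absolutely irreducible mod~$2$
representation that is not scalar on a decomposition group at $2$
\cite[Prop.~2.4]{Buz}. Thus $J_0(N')[\m]\cong\rho$. We now argue as in
\cite[\S6]{Rib}. The toric part gives a subspace
$\Hom(\mathcal X/\m\mathcal X,\mu_2)$ of $J_0(N')[\m]$. A decomposition
group at $\ell$ acts trivially on it, since it is unramified and Frobenius
acts on $\mathcal X$ as $U_\ell$. This group acts nontrivially on $\rho$,
because $\ell$ does not split in $K$. Hence
$\dim\mathcal X/\m\mathcal X\le1$, and Nakayama's lemma applies.
\end{proof}

The next lemma is the $2$-part of a formula of Takahashi \cite{Tak}.

\begin{lemma}\label{lem:degree}
Let $E$ be as in Theorem~\ref{thm:higher}, and let $\xi$ be a primitive
vector of $\mathcal X$, at level $Np$, on which $\T$ acts as on $E$. Then
$v(m_E)=v\bigl(\pair\xi\xi\bigr)+v(c_\ell(E))$.
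\end{lemma}
\begin{proof}
Put $c=c_\ell(E)$. The character group of $E$ at $\ell$ has a generator
$\xi_0$ with $\pair{\xi_0}{\xi_0}=c$. Write $\pi^*\xi_0=j\xi$. Then
$j^2\pair\xi\xi=m_Ec$. By optimality $E$ embeds in $J_0(Np)$, so the
adjoint map $\mathcal X\to\Z\xi_0$ is onto, and $j\pair\xi{\mathcal X}=c\Z$.
The vector $\xi$ is primitive in $M_{Np}$, where the pairing is perfect.
Hence $v(j)=v(c)$, and the formula follows.
\end{proof}

\begin{lemma}\label{lem:free}
Let $d>1$ divide $N'$, with $(N',d)\ne(N,D)$. Then $M_{N'}$ is free over
the group ring $\Z_2[\langle w_d\rangle]$. Moreover $M_{Np}$ is free over
$\Z_2[W_{Np}]$.
\end{lemma}
\begin{proof}
Transitive permutation modules of a $2$-group over $\Z_2$ are
indecomposable. By the Krull--Schmidt theorem, $M_{N'}$ is therefore a
permutation module for $W_{N'}$. So both assertions follow if the Tate
cohomology group $\widehat H^0(\langle w_d\rangle,M_{N'})$ vanishes for
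each $d$ in question.

The group $\widehat H^0(\langle w_d\rangle,\Z_2[S])$ is the $\F_2$-vector
space on the fixed points of $w_d$. A fixed point $x=(A,H)$ has an
endomorphism $\alpha$ with kernel $H[d]$ that maps $A[d]+H$ onto $H$. Then
$\alpha^2=d\zeta$ for an automorphism $\zeta$, and
$(\tr\alpha)^2=d(2+\tr\zeta)$. As $d>3$ is squarefree, we get
$\tr\alpha=0$ and $\alpha^2=-d$.

If $d=D$ and $N'=Np$, then $\alpha$ preserves the line $H[p]$. This is
impossible because $p$ is inert in $K$, so there are no fixed points.

If $d\ne D$, then $\Q(\sqrt{-d})$ is not contained in the splitting field of
$\rho$. Choose a prime $r\nmid2Np$ that is inert in $\Q(\sqrt{-d})$ and has
$a_r(E_0)$ odd. Let $x$ and $y$ be fixed points. Then $\alpha$ acts as an
involution on the set of subgroups $B\subset A$ of order $r$ with
$x/B\cong y$. It fixes no such $B$, because $r$ is inert. So this set has
even size, and $T_r$ kills $\widehat H^0(\langle w_d\rangle,\Z_2[S])$. But
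$T_r$ is invertible on the summand $M_{N'}$.
\end{proof}

\begin{lemma}\label{lem:raise}
Suppose $w_D$ acts on $M_N$ as a scalar $\varepsilon$. Then the
$\varepsilon$-eigenspace of $w_D$ on $M_{Np}$ is exactly its $p$-old part,
and $\operatorname{rank}M_{Np}=4\operatorname{rank}M_N$.
\end{lemma}
\begin{proof}
Let $V$ be this eigenspace. By Lemma~\ref{lem:free},
$V=(1+\varepsilon w_D)M_{Np}$, and $V$ has half the rank of $M_{Np}$. It
follows that the pairing on $V$ takes values in $2\Z_2$. Since $\rho$ is
ramified at the primes dividing $D$, all forms in $M_{Np}$ are new at these
primes, and $w_D$ commutes with $\T$ on $M_{Np}$. By
Lemma~\ref{lem:cyclic}, $V$ is a cyclic module over a local ring. So it is
an indecomposable Hecke module.

Define $\iota:M_N\to M_{Np}$ by $\iota(A,H)=\sum_B(A,H+B)$, where $B$ runs
over the subgroups of order $p$. The map $(x,y)\mapsto\iota x+w_p\iota y$
sends $M_N^2$ into $V$. It pulls the pairing back to the pairing on $M_N^2$
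composed with the operator
$$\Theta=\begin{pmatrix}p+1&T_p\\T_p&p+1\end{pmatrix}.$$
The pairing on $V$ is even and that on $M_N$ is perfect, so $T_p/2$ is an
endomorphism of $M_N$. By Lemma~\ref{lem:cyclic}, the ring of Hecke
endomorphisms of $M_N$ is local. Since $T_p/2$ has the odd eigenvalue
$a_p(E_0)/2$, it is a unit in this ring. As $(p+1)/2$ is even, $\Theta/2$ is
invertible.

Thus $M_N^2$ embeds in $V$, and its image $O$ is unimodular for the
$\Z_2$-valued form $\frac12\pair\cdot\cdot$ on $V$. Hence
$V=O\oplus O^\perp$. These summands are the $p$-old and $p$-new parts of
$V$, so both are Hecke stable. Since $O\ne0$, we conclude that $V=O$.
\end{proof}

\begin{lemma}\label{lem:base}
In each row of Table~\ref{tab:base}, $w_D$ acts on $M_N$ as a scalar, and
$M_N$ has rank $2^{\omega(N)-1}$.
\end{lemma}
\begin{proof}
The module $M_N$ is nonzero because $E_0$ occurs in it. In the first row
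$\mathcal X$ has rank $1$. In the second row $\mathcal X$ has rank $3$, and
$w_{35}$ is a scalar because $X_0(35)/w_{35}$ has genus $0$. The rank of
$M_{35}$ is even by Lemma~\ref{lem:free} with $d=5$, so it is $2$.

In the third row the forms in $M_{77}$ are the newforms of level $77$ with
residual representation $\rho$, since there are no cusp forms of level $7$.
Apply Lemma~\ref{lem:raise} to the first row with $p=7$. It shows that
there are exactly two such newforms, and that they have the same
$w_{11}$-eigenvalue.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:higher}]
Put $W=W_{Np}$. By Lemmas~\ref{lem:raise} and~\ref{lem:base}, $M_{Np}$ has
rank $\#W$. By Lemma~\ref{lem:free} it is free over $\Z_2[W]$ on one
generator $x$. The group $W$ acts on $\xi$ through a character $\chi$.
Since $\xi$ is primitive, it is a unit multiple of $\sum_w\chi(w)wx$. So
$\pair\xi\xi$ is a unit multiple of $\#W\cdot\pair x\xi$. Now $\pair x\xi$
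generates $\pair{M_{Np}}\xi$, which is $\Z_2$ by perfectness. Hence
$v\bigl(\pair\xi\xi\bigr)=\omega(Np)$, and Lemma~\ref{lem:degree} completes
the proof.
\end{proof}

\begin{remark}
Lemma~\ref{lem:free} implies that all systems of Atkin--Lehner signs occur
equally often in $M_{Np}$. Level raising modulo $2$ with prescribed signs
was obtained by Le Hung and Li \cite{LL} by a different method.
\end{remark}

To apply Theorem~\ref{thm:higher} we need elliptic curves of conductor
$Np$. We take them from the family of curves with $2$-torsion $E_0[2]$
(compare \cite{RS}), and use the following theorem of Heath-Brown and Moroz
\cite[Thm.~2]{HM}. Let $G$ be an irreducible integral binary cubic form,
and let $a_0,b_0,d,\gamma$ be integers with $d\gamma\ne0$. Suppose that
$\gamma^{-1}G(a_0+dx,b_0+dy)$ lies in $\Z[x,y]$ and that no prime divides
all its values on $\Z^2$. Then these values include infinitely many
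primes. (A negative sign in $\gamma$ may be absorbed into $G$.)

\begin{proposition}\label{prop:exist}
Let $j\ge0$, with $j=0$ in the first two rows of Table~\ref{tab:base}. For
infinitely many suitable primes $p$ there is an elliptic curve $E$ of
conductor $Np$ and minimal discriminant $7^{2j}p^2\Delta_0$ with
$E[2]\cong E_0[2]$.
\end{proposition}
\begin{proof}
\emph{The family.} Complete the square to write $E_0$ as $y^2=F(x)$, where
$$F(x)=x^3-s_1x^2+s_2x-s_3=(x-\theta_1)(x-\theta_2)(x-\theta_3),$$
with $s_1,s_2\in\Z$ and $s_3\in-\frac14+\Z$. For integers $a\equiv1$ and
$b\equiv0\pmod4$, put
$$\theta_i'=a\theta_i+bs_3/\theta_i,\qquad
G(a,b)=\prod_i(a-b\theta_i)=a^3-s_1a^2b+s_2ab^2-s_3b^3 .$$
Then $G$ is an irreducible integral cubic form in $a$ and $b/4$. We have
\begin{equation}\label{eqn:diff}
\theta_1'-\theta_2'=(\theta_1-\theta_2)(a-b\theta_3),
\end{equation}
and similarly for the other pairs. The elementary symmetric functions of
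the $\theta_i'$ are
\begin{align*}
s_1'&=as_1+bs_2,\\
s_2'&=a^2s_2+ab(s_1s_2-3s_3)+b^2s_1s_3,\\
s_3'&=a^3s_3+a^2b(s_2^2-2s_1s_3)+ab^2s_3(s_1^2-2s_2)+b^3s_3^2 .
\end{align*}
So $s_1',s_2'\in\Z$ and $s_3'\in-\frac14+\Z$. The curve
$E:y^2=\prod(x-\theta_i')$ therefore has an integral model
$y^2+y=x^3+\cdots$. By \eqref{eqn:diff} its discriminant is
$\Delta_0G(a,b)^2$. The bijection $\theta_i\mapsto\theta_i'$ shows that
$E[2]\cong E_0[2]$.

\emph{Congruence conditions.} Put $\gamma=-(-7)^j$. We will arrange that
$G(a,b)=\gamma p$. For a prime $r\mid N$, the polynomial $F$ has one simple
and one double root modulo $r$. Let $\sigma_r\in\Z_r$ be the root of $F$
lifting the simple one, and let $\tau_r\in\F_r$ be the double one. Impose
the conditions
\begin{equation}\label{eqn:cong}
\begin{gathered}
(a,b)\equiv(1,0)\pmod 8,\\
\frac{a-b\sigma_r}\gamma\in\lambda_r+r\Z_r,\qquad
a-b\tau_r\equiv\nu_r\pmod r\qquad(r\mid N),
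\end{gathered}
\end{equation}
where $\lambda_r,\nu_r$ are units modulo $r$, chosen below. Since
$\sigma_r\not\equiv\tau_r$, these conditions hold on some residue class of
pairs modulo $8N\cdot7^j$. On this class $G/\gamma$ is an integral
polynomial, with
$$G/\gamma\equiv-1\pmod8,\qquad
G/\gamma\equiv\lambda_r\nu_r^2\pmod r\quad(r\mid N).$$
No prime outside $2N$ divides all its values, since $G(1,0)=1$. By
\cite{HM}, it takes infinitely many prime values $p\nmid6N$. All of them
are $3$ modulo $4$. Choose the $\lambda_r$ so that
$\prod_{r\mid D}\leg{\lambda_r}r=-1$. Then every such $p$ is inert in $K$.

By \eqref{eqn:diff} and \eqref{eqn:cong}, exactly two of the $\theta_i'$
coincide modulo any prime above $Np$. So $E$ has multiplicative reduction
at the primes dividing $Np$, and has the stated conductor and minimal
discriminant.

\emph{The condition on $a_p(E_0)$.} Let $\theta$ be a root of $F$, and put
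$\alpha=a-b\theta$ and $\beta=F'(\theta)$. We apply the product formula to
the quadratic Hilbert symbols of $(\alpha,\beta)$ in the cubic field
$\Q(\theta)$. At finite places not dividing $2Np$, both elements are units.
Above $2$, we have $\alpha\equiv1\pmod{4\cdot2^{1/3}}$, because $\theta$ has
$2$-adic valuation $-2/3$; so $\alpha$ is a square. At the unique real
place, $\beta>0$. All these symbols are trivial.

Since $\alpha$ has norm $\gamma p$, the places above $p$ contribute
$\leg{F'(\bar\theta)}p$, where $\bar\theta$ is the unique root of $F$ in
$\F_p$. Now let $r\mid N$. At the place given by $\sigma_r$, the element
$\beta$ is a unit and $\alpha$ has the valuation of $\gamma$, so the symbol
is fixed. At the other places above $r$, the element $\alpha$ is a unit with
residue $\nu_r$, so the symbol depends only on $\nu_r$.

Take a prime $r_0\mid D$. It divides $\Delta_0$ exactly once. So there is
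just one other place above $r_0$; it is ramified, and $\beta$ is a
uniformizer there. The symbol at this place is $\leg{\nu_{r_0}}{r_0}$.
Having fixed the other $\nu_r$, we can therefore choose $\nu_{r_0}$ so that
$F'(\bar\theta)$ is a nonresidue for all our primes $p$.

The descent homomorphism $E_0(\F_p)\to\F_p^\times/\F_p^{\times2}$ defined by
$x-\bar\theta$ sends the unique point of order $2$ to $F'(\bar\theta)$. So
this point is not divisible by $2$, and $\#E_0(\F_p)\equiv2\pmod4$. As
$4\mid p+1$, we get $a_p(E_0)\equiv2\pmod4$. Thus $p$ is suitable.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The case $k=1$ is Proposition~\ref{prop:count}. For $k\ge2$, take the
curves of Proposition~\ref{prop:exist} and replace each by the optimal
curve in its class. Since $\rho$ is irreducible, the isogeny may be taken of
odd degree, so it changes neither $E[2]$ nor $v(c_\ell(E))$.

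Theorem~\ref{thm:higher} gives $v(m_E)=2$ in the first row and $v(m_E)=3$ in
the second. In the third row it gives $v(m_E)=3+v(2+2j)$. For $k\ge4$ this
equals $k$ when $j=2^{k-4}-1$. Finally, the conductor of a semistable curve
is the product of the primes in the denominator of its $j$-invariant. So
curves with different conductors have different $j$-invariants.
\end{proof}

\section{Open Problems}\label{sec:conj}
\subsection{Odd Modular Degree}
We have not proved the conjecture of Stein and Watkins that $m_E$ is odd
infinitely often, and our families cannot prove it. For every curve above,
the parametrization factors through an Atkin--Lehner quotient.

This obstacle is not peculiar to our families. By \cite{CE} and
\cite{Yaz}, a semistable curve of odd modular degree either has prime
conductor or lies in one of a few explicit families with a rational torsion
point. Whether those families are infinite is a problem about primes of the
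same kind as the problem for $u^2+64$. For curves of prime conductor without
$2$-torsion, the field $\Q(E[2])$ varies with the conductor, so the method
of Section~\ref{sec:higher} does not apply.

\subsection{Refinement of Theorem~\ref{thm:main}}
For $k\ge3$ we used a third bad prime to adjust the valuation. We do not
know whether it is needed.

\begin{question}
For each $k\ge3$, are there infinitely many semistable optimal curves with
at most two bad primes and $\ord_2(m_E)=k$?
\end{question}

\end{document}
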